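\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{maintheorem}{Theorem}
\newtheorem{restatement}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GSO}{\mathrm{GSO}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[On the degree five $L$-function and two Hecke relations]
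{On the degree five $L$-function for $\GSp(4)$\\ and two Hecke relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I give a short proof of File's integral representation of the degree five
$L$-function of $\GSp(4)$. The unramified integral is evaluated by hand from the
eigenvalue equations of two Hecke operators, at split and inert places together.
The proof needs no formula or uniqueness theorem for Bessel models, no generating
series for the Hecke algebra of $\Sp(4)$, and no Siegel series.
\end{abstract}
\maketitle

\section{Introduction}

In 1976 Andrianov related the standard $L$-function of a Siegel eigenform of genus
two to a Dirichlet series of its Fourier coefficients~\cite{A76}. Andrianov and
Kalinin studied such series, in higher genus as well, by integrating the form
against a theta series and an Eisenstein series~\cite{AK}. Andrianov's general
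method for the local identity is to factor the denominator of the $L$-factor over
the noncommutative Hecke ring of the Siegel parabolic subgroup~\cite{A77,A87}.
There are three factors. The outer two come from $\GL_n$, and the middle one has to
be determined and evaluated separately.

Piatetski-Shapiro and Rallis extended the integral to cuspidal automorphic
representations~\cite{PSR}. They observed that a local identity valid for
\emph{every} Fourier functional yields an Euler product, although such functionals
are not unique. They proved the identity by writing the $L$-factor as a generating
series in the spherical Hecke algebra and computing a Fourier coefficient of that
series. Pollack gives an account of their method that includes the case of
$\Sp_4$~\cite{Pollack}. Ginzburg and Soudry derived the global integral from the
doubling method~\cite{GS}, and Jin and Yan evaluate a more general unramified
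integral by comparison with the doubling integral~\cite{JY}.

File replaced the theta series by the theta lift of a character of $\GSO_2$, and
obtained an integral on $\GSp_4$ that unfolds to a Bessel coefficient~\cite{File}.
He factors it by the uniqueness of Bessel models. He then evaluates the local factor
with Sugano's formula~\cite{Sugano} and computer algebra, once at the inert places
and once at the split places.

This paper gives a simpler proof of File's theorem. The main saving is at the
unramified places. There the local integral is the value of a functional on
$(1-AX+U^2X^2)^{-1}\xi$, where $\xi$ is the spherical vector and $A$, $U$ are
commuting operators. On a suitable cyclic module the two Hecke eigenvalue equations
give
\[
 U^2+A+1=\beta U,\qquad A(U^2+1)=\gamma U^2
\]
with scalars $\beta$ and $\gamma$. These relations make $U$ invertible, and they
show that the quartic part of the denominator of the $L$-factor is
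\[
 (1-AX+U^2X^2)(1-AU^{-2}X+U^{-2}X^2).
\]
What remains is to count the isotropic lines in a plane over the residue field.

The other saving is global. I choose the section of the Eisenstein series in terms
of the cusp form and the Schwartz function, so that it removes both the singular
terms of the theta series and the integral over the maximal compact subgroup. The
global integral is then exactly an integral over $\GL_2(\A)$.

The local identity itself is not new; it belongs to Andrianov and to
Piatetski-Shapiro and Rallis. The idea of factoring a Hecke polynomial by operators
attached to the Siegel parabolic is Andrianov's, and his work is the closest
precedent for Section~\ref{unramified}. (I have not compared that section in detail
with the genus two calculation in~\cite{A76}.) The factorization into two factors is
suggested by the theory of Jacquet modules~\cite{Casselman}, although that theory is
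not used. From~\cite{PSR}, and its adaptation in~\cite{File}, I take the removal of
Euler factors one place at a time and the shape of the Schwartz functions at the bad
places. Suppressing singular orbits by a support condition at one place is a
familiar device from the simple trace formula.

\section{Summary of Results}

Let $\pi$ be an irreducible cuspidal automorphic representation of $\GSp_4(\A)$ and
let $\phi\in V_\pi$. As in~\cite{File}, $T$ is an anisotropic symmetric matrix of
size two, $\nu$ is an automorphic character of its group $\GSO_2$, and
$\phi^{T,\nu}$ is the associated Bessel coefficient. With the definitions recalled in
Section~\ref{notation}, File's integral and its normalization are
\begin{align*}
 I(s)&=\int\limits_{Z_\A\GSp_4(F)\backslash\GSp_4(\A)}
 E(s,f,g)\,\phi(g)\,\theta_\varphi(\nu^{-1})(g)\,dg,\\
 I^*(s)&=\zeta^S(s+1)\,\zeta^S(2s)\,I(s).
\end{align*}

Section~\ref{global} turns $I(s)$ into an integral over $\GL_2(\A)$.
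Section~\ref{unramified} treats the unramified places and Section~\ref{ramified}
the others. Section~\ref{final} deduces the following result, which is
\cite[Theorem~1]{File}.

\begin{maintheorem}\label{main}
Suppose that $\phi^{T,\nu}\neq0$. If $\phi^{T,\nu}$ vanishes on all of $\Sp_4(\A)$,
replace $\phi$ by a right translate in $V_\pi$ for which it does not. There is a
finite set of places $S$, containing the archimedean ones, with the following
property. For every $s_0\in\C$ there are a standard section $f=\otimes_vf_v$ of
$\mathrm{Ind}_{P(\A)}^{G(\A)}(\delta_P^{\frac13(s-\frac12)})$ and a
Schwartz--Bruhat function $\varphi=\otimes_v\varphi_v$, both finite under the
maximal compact subgroup, such that
\[
 I^*(s)=d(s)\,L^S(s,\pi\otimes\chi_T),
\]
where $d(s)$ is meromorphic on $\C$, holomorphic at $s_0$, and $d(s_0)\neq0$.
\end{maintheorem}

\begin{remark}
The translation of $\phi$ is tacit in File's statement. His proof assumes that the
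Bessel function is nonzero on $\Sp_4$ and translates $\phi$
\cite[\S\S14--15]{File}. The clause cannot be omitted, because the unfolding for
arbitrary data in \cite[\S9]{File} shows that $I(s)=0$ whenever $\phi^{T,\nu}$
vanishes on $\Sp_4(\A)$. This happens, for example, when $T$ is positive definite
and $\phi$ is a holomorphic Siegel cusp form translated by $\diag(1,1,-1,-1)$ at the
real place. This remark is not used below.
\end{remark}

\section{Notation}\label{notation}

This section fixes the definitions, which are those of~\cite{File}, and states the
standard facts that will be used.

Let $F$ be a number field with adele ring $\A$, and let $\psi$ be a nontrivial
character of $F\backslash\A$. For a finite set of places $S$ put
$\A_S=\prod_{v\in S}F_v$. At a finite place, $\OO_v$, $\pp_v$, $\varpi_v$ and $q_v$
are the ring of integers, its maximal ideal, a uniformizer and the order of the
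residue field.

Let $G=\GSp_4$ be the similitude group of
$\left[\begin{smallmatrix}&1_2\\-1_2&\end{smallmatrix}\right]$, with multiplier
$\lambda$ and center $Z$, and let $G_1=\Sp_4$. Let $K=\prod K_v$ and
$K_1=\prod K_{1,v}$ be the standard maximal compact subgroups of $G(\A)$ and
$G_1(\A)$. The Siegel parabolic subgroup $P=MN$ contains the elements
\[
 m(a)=\begin{bmatrix}a&\\&{}^ta^{-1}\end{bmatrix},\qquad
 b(a)=\begin{bmatrix}a&\\&\det(a)\,{}^ta^{-1}\end{bmatrix},\qquad
 n(y)=\begin{bmatrix}1_2&y\\&1_2\end{bmatrix}
\]
for $a\in\GL_2$ and $y\in\Sym_2$. One has $\delta_P(m(a))=|\det a|^3$ and
$\delta_P(b(a))=1$. Compact groups carry their probability measures, and
$\GL_2(\OO_v)$ has volume one in $\GL_2(F_v)$. The other measures are normalized so
that no constants appear in the unfolding. A different choice only rescales $d(s)$.

\subsection{Bessel Coefficients}
Let $T\in\Sym_2(F)$ be such that $-\det T$ is not a square. Let $\chi_T$ be the
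quadratic character attached to $F_T=F(\sqrt{-\det T})$. The group
\[
 H=\GSO_2=\{h\in\GL_2\mid {}^thTh=\det(h)\,T\}
\]
is the torus $F_T^\times$, and $\det$ is the norm. Let $H_1$ be the kernel of $\det$.
Put $\psi_T(n(y))=\psi(\tr Ty)$; this character is fixed by $b(H)$. For a character
$\nu$ of $H(F)\backslash H(\A)$ that agrees on scalars with the central character of
$\pi$, put
\[
 \phi^{T,\nu}(g)=\int\limits_{Z_\A H(F)\backslash H(\A)}\
 \int\limits_{N(F)\backslash N(\A)}
 \phi(n\,b(h)\,g)\,\psi_T(n)^{-1}\nu(h)^{-1}\,dn\,dh.
\]
Let $Y=\{(g,h)\in G\times H\mid\lambda(g)=\det h\}$. There is a real $c$ with
$|\nu|=|\det|^c$. The cusp form $|\lambda|^{-c}\phi$ has unitary central character,
so it is bounded. Since the domain of integration above is compact, it follows that
\begin{equation}\label{bounded}
 \phi(g)\nu(h)^{-1}\text{ is bounded on }Y(\A),\qquad
 \phi^{T,\nu}\text{ is bounded on }G_1(\A).
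\end{equation}

\subsection{Siegel Eisenstein Series}
A standard section is a family of smooth right $K$-finite functions on $G(\A)$ that
satisfies $f(s,pg)=\delta_P(p)^{(s+1)/3}f(s,g)$ for $p\in P(\A)$ and is independent
of $s$ on $K$. The series
$E(s,f,g)=\sum_{\gamma\in P(F)\backslash G(F)}f(s,\gamma g)$ converges for
$\re s>2$ and continues to a meromorphic family of automorphic forms. Since cusp
forms decrease rapidly, $I(s)$ is meromorphic on $\C$. See~\cite{MW} for these facts.

\subsection{The Weil Representation}\label{weil}
The group $Y(\A)$ acts on the Schwartz--Bruhat space of $\Mat_2(\A)$ by the Weil
representation $\omega$, extended to similitudes as in \cite[\S3]{HK}. Write
$\omega(g)=\omega(g,1)$ for $g\in G_1$. Both locally and globally,
\begin{equation}\label{omega}
\begin{aligned}
 \omega(m(a))\varphi(x)&=\chi_T(\det a)\,|\det a|\,\varphi(xa),\\
 \omega(n(y))\varphi(x)&=\psi(-\tr({}^txTxy))\,\varphi(x),\\
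 \omega(b(h),h)\varphi(x)&=\varphi(h^{-1}xh).
\end{aligned}
\end{equation}
If $v$ is finite and odd, $T\in\GL_2(\OO_v)$, and $\psi_v$ has conductor $\OO_v$, then
$K_{1,v}$ fixes the characteristic function $\varphi_v^\circ$ of $\Mat_2(\OO_v)$.
If $v$ is archimedean, there is a Euclidean norm on $\Mat_2(F_v)$ such that
$p(x)e^{-\|x\|^2}$ is $K_{1,v}$-finite for every polynomial $p$ in the real
coordinates of $x$.

The kernel $\Theta_\varphi(g,h)=\sum_{x\in\Mat_2(F)}\omega(g,h)\varphi(x)$ is left
$Y(F)$-invariant and of moderate growth. Let $G(\A)^+$ be the image of $Y(\A)$ in
$G(\A)$. By Hasse's norm theorem, $G(F)\cap G(\A)^+$ is the image of $Y(F)$. For
$(g,h)\in Y(\A)$ put
\[
 \theta_\varphi(\nu^{-1})(g)=\int\limits_{H_1(F)\backslash H_1(\A)}
 \Theta_\varphi(g,h_1h)\,\nu(h_1h)^{-1}\,dh_1.
\]
This function is extended to $G(F)G(\A)^+$ by left invariance, and then to $G(\A)$
by zero.

\subsection{The Degree Five $L$-function}
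Suppose that $\pi_v$ is the spherical constituent of the representation induced, with
the usual normalization, from the unramified character
\[
 \diag(a_1,a_2,a_0a_1^{-1},a_0a_2^{-1})\longmapsto
 \alpha_0^{\ord a_0}\alpha_1^{\ord a_1}\alpha_2^{\ord a_2}
\]
of the Borel subgroup. Put
\[
 Q_v(X)=\prod_{i=1,2}(1-\alpha_iX)(1-\alpha_i^{-1}X).
\]
When $\chi_{T,v}$ is unramified,
\begin{equation}\label{Lfactor}
 L(s,\pi_v\otimes\chi_{T,v})=\frac1{(1-X)\,Q_v(X)},\qquad
 X=\chi_{T,v}(\varpi_v)\,q_v^{-s}.
\end{equation}
The product $L^S(s,\pi\otimes\chi_T)$ of these factors over $v\notin S$ converges
absolutely in a right half plane~\cite{Langlands}.

\section{Global Integral Representation}\label{global}

\begin{prop}\label{unfold}
Let $\varphi=\otimes_v\varphi_v$ be $K_1$-finite, and suppose that $\varphi_u$ is
supported in $\GL_2(F_u)$ for some finite place $u$. There is a standard section
$f=\otimes_vf_v$ such that, for $\re s>3$,
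\begin{equation}\label{GL2}
 I(s)=\int\limits_{\GL_2(\A)}\phi^{T,\nu}(m(a))\,\varphi(a)\,
 \chi_T(\det a)\,|\det a|^{s-1}\,da,
\end{equation}
and this integral converges absolutely. Moreover, $f_v=1$ on $K_v$ at each finite
place where $K_{1,v}$ fixes $\phi$ and $\varphi$.
\end{prop}

\begin{proof}
\emph{The section.} The vector $\phi\otimes\varphi$ generates a finite dimensional
representation of $K_1$, acting diagonally. For archimedean $v$ let
$\eta_v=\sum_\sigma\dim(\sigma)\,\overline{\tr\sigma}$, where $\sigma$ runs over the
$K_{1,v}$-types of this representation. For finite $v$ let $C_v$ be the open subgroup
of $K_{1,v}$ that fixes both $\phi$ and $\varphi$, and let
$\eta_v=\mathrm{vol}(C_v)^{-1}\mathbf 1_{C_v}$. Then $\eta=\prod_v\eta_v$ satisfies
\begin{equation}\label{reproduce}
 \int_{K_1}\eta(k)\;\pi(k)\phi\otimes\omega(k)\varphi\;dk=\phi\otimes\varphi.
\end{equation}
Using $G(F_v)=P(F_v)K_{1,v}$, define
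\[
 f_v(s,pk)=\delta_P(p)^{(s+1)/3}\int_{P(F_v)\cap K_{1,v}}\eta_v(p'k)\,dp'.
\]
This function is $K_v$-finite: for finite $v$ it is locally constant, and for
archimedean $v$ the group $K_{1,v}$ has finite index in $K_v$ modulo the center. So
$f=\otimes_vf_v$ is a standard section, and the last assertion holds.

\emph{The unfolding.} By the definition of the theta lift,
\[
 I(s)=\int\limits_{Z_\A Y(F)\backslash Y(\A)}
 E(s,f,g)\,\phi(g)\,\nu(h)^{-1}\,\Theta_\varphi(g,h)\,d(g,h),
\]
where $Z_\A$ is embedded diagonally. Let $P_Y$ be the inverse image of $P$ in $Y$,
and let $R$ be the unimodular subgroup $\{(n\,b(h),h)\mid n\in N,\ h\in H\}$. Each
element of $P_Y$ is uniquely a product $r\cdot(m(x),1)$ with $r\in R$ and
$x\in\GL_2$.

By \eqref{omega}, the group $P_Y(F_u)$ preserves the space of functions supported in
$\GL_2(F_u)$. Since $f_u$ is supported in $P(F_u)C_u$ and $C_u$ fixes $\varphi_u$,
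the product $f(s,g)\,\omega(g,h)\varphi(x)$ vanishes identically for singular
$x\in\Mat_2(F)$. Hence
\[
 f(s,g)\,\Theta_\varphi(g,h)
 =\sum_{x\in\GL_2(F)}f(s,m(x)g)\;\omega(m(x)g,h)\varphi(1_2).
\]
The Eisenstein series is a sum over $P(F)\backslash G(F)=P_Y(F)\backslash Y(F)$, and
the last sum is over $R(F)\backslash P_Y(F)$. Unfolding both gives
\begin{equation}\label{unfolded}
 I(s)=\int\limits_{Z_\A R(F)\backslash Y(\A)}
 f(s,g)\,\phi(g)\,\nu(h)^{-1}\,\omega(g,h)\varphi(1_2)\,d(g,h).
\end{equation}
Left translation by $(n\,b(h'),h')\in R(\A)$ multiplies
$f(s,g)\,\omega(g,h)\varphi(1_2)$ by $\psi_T(n)^{-1}$. So the integral over the
compact quotient $Z_\A R(F)\backslash R(\A)$ produces $\phi^{T,\nu}$. Now
$R(\A)\backslash Y(\A)=N(\A)\backslash G_1(\A)$, and in the coordinates $m(a)k$ its
measure is $|\det a|^{-3}\,da\,dk$. Therefore
\begin{gather*}
 I(s)=\int_{K_1}f(s,k)\,J(k)\,dk,\\
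 J(k)=\int\limits_{\GL_2(\A)}\phi^{T,\nu}(m(a)k)\;
 \omega(m(a)k)\varphi(1_2)\;|\det a|^{s-2}\,da.
\end{gather*}

\emph{Convergence.} By \eqref{bounded} and the same coordinates, the integral of the
absolute value in \eqref{unfolded} is at most a constant times
\[
 \int_{K_1}\int_{\GL_2(\A)}|\omega(k)\varphi(a)|\,|\det a|^{\re s-1}\,da\,dk.
\]
This is a product over the places. For $\re s>3$ each factor is finite, because
$|\det a|_v^2\,da$ is an additive Haar measure on $\Mat_2(F_v)$. Almost all the
factors equal $\zeta_v(\re s-1)\,\zeta_v(\re s-2)$, so the product converges. This
justifies the steps above.

\emph{The integral over $K_1$.} The function
$\phi^{T,\nu}(g)\,\omega(g)\varphi(1_2)$ is left $N(\A)$-invariant, so $J$ is left
invariant under $P(\A)\cap K_1$. Thus $I(s)=\int_{K_1}\eta(k)J(k)\,dk$. But $J(k)$ is
the value of a fixed linear form on $\pi(k)\phi\otimes\omega(k)\varphi$. By
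\eqref{reproduce}, $I(s)=J(1)$, which is \eqref{GL2}.
\end{proof}

\section{Computation of the Unramified Integral}\label{unramified}

\begin{defn}
A place $v$ is \emph{good} if it is finite and odd, $T\in\GL_2(\OO_v)$, $\psi_v$ has
conductor $\OO_v$, and $K_v$ fixes $\phi$.
\end{defn}

Fix a good place $v$. In this section I omit the subscript from $K_v$, $\OO_v$,
$Q_v$ and so on. Put $\epsilon=\chi_{T,v}(\varpi)$, so that $T$ has $1+\epsilon$
isotropic lines modulo $\pp$. Let $\xi$ be a spherical vector of $\pi_v$, and write
$g\xi$ for $\pi_v(g)\xi$.

\begin{prop}\label{local}
Let $\ell$ be any linear form on $\pi_v$ with $\ell\circ\pi_v(n)=\psi_T(n)\,\ell$ for
$n\in N(F_v)$. Then, as formal power series,
\begin{equation}\label{series}
 \sum_a\ell(m(a)\xi)\,(qX)^{\ord\det a}
 =\frac{(1+X)(1-\epsilon q^{-1}X)}{Q(X)}\,\ell(\xi),
\end{equation}
where $a$ runs over $\bigl(\Mat_2(\OO)\cap\GL_2(F_v)\bigr)/\GL_2(\OO)$.
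\end{prop}

Neither side changes when $\pi_v$ is twisted by an unramified character of the
multiplier. So I assume that the center acts trivially, that is,
$\alpha_0^2\alpha_1\alpha_2=1$. Put
\[
 \beta=\alpha_0(1+\alpha_1)(1+\alpha_2),\qquad
 \gamma=\alpha_1+\alpha_1^{-1}+\alpha_2+\alpha_2^{-1}.
\]
The polynomial $Q$ is determined by the two properties
\begin{equation}\label{Q}
 Q(X)=1-\gamma X+(\ast)X^2-\gamma X^3+X^4,\qquad Q(-1)=\beta^2.
\end{equation}

\subsection{Two Hecke Relations}
Let $t=\diag(\varpi,\varpi,1,1)$, which is central in $M$. Let $e$ be the operator of
averaging over $N_0=N(\OO)$. Let $\tau=\sum_{a\in\mathcal D}m(a)$, where
\[
 \mathcal D=\left\{\begin{bmatrix}\varpi&x\\&1\end{bmatrix}\ \middle|\
 x\in\OO/\pp\right\}\cup\left\{\begin{bmatrix}1&\\&\varpi\end{bmatrix}\right\}
\]
represents the sublattices of index $q$ in $\OO^2$. The operators $t$, $e$ and $\tau$
preserve the space of $m(\GL_2(\OO))$-fixed vectors. On this space define
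\[
 U=q^{3/2}\,e\,t,\qquad A=q\,e\,\tau.
\]
If $gN_0g^{-1}\subset N_0$, then $ege=eg$. Hence
\begin{equation}\label{absorb}
 e\,t\,e=e\,t,\qquad e\,\tau\,e=e\,\tau,
\end{equation}
and so $A$ and $U$ commute. The same space contains the vectors
\[
 \xi_0=q^{-2}\sum_{\rk y\le1}n(y/\varpi)\,\xi,\qquad
 \xi_1=q^{-3/2}\,t^{-1}\xi,\qquad
 \xi_2=q^{-2}\,\tau\,t^{-2}\xi.
\]
Here $y$ runs over the matrices of rank at most one in $\Sym_2(\OO/\pp)$. These form
$q+1$ lines through $0$, spanned by the matrices $z\,{}^tz$ with
$z\in\mathbb P^1(\OO/\pp)$, so there are $q^2$ of them. Since
$t\,n(y/\varpi)=n(y)\,t$, the definitions give
\begin{equation}\label{Uxi}
 U\xi_0=U\xi,\qquad U\xi_1=\xi,\qquad U\xi_2=A\xi_1.
\end{equation}

The next lemma restates the classical formulas for the two basic Hecke operators of
genus two; see~\cite{A87}. I include the verification.

\begin{lem}
One has
\begin{align}
 U\xi+A\xi_1+\xi_1&=\beta\,\xi,\label{H1}\\
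 A\xi+\xi_0+\xi_2&=(\gamma+1)\,\xi.\label{H2}
\end{align}
\end{lem}

\begin{proof}
Let $t'=\diag(\varpi,1,\varpi^{-1},1)$. Then
\begin{align*}
 KtK&=N_0\,tK\ \sqcup\ \bigsqcup_{a\in\mathcal D}N_0\,\varpi m(a)t^{-1}K\
 \sqcup\ \varpi t^{-1}K,\\
 Kt'K&=\bigsqcup_{a\in\mathcal D}N_0\,m(a)K\ \sqcup\
 \bigsqcup_{\rk y=1}n(y/\varpi)K\ \sqcup\
 \bigsqcup_{a\in\mathcal D}\varpi m(a)t^{-2}K.
\end{align*}
Indeed, the sets on the right are disjoint and have the required elementary divisors.
For $g\in M(F_v)$ the set $N_0gK$ consists of $[N_0:N_0\cap gN_0g^{-1}]$ cosets. So
the right sides contain
\[
 q^3+(q+1)q+1\qquad\text{and}\qquad(q+1)q^3+(q^2-1)+(q+1)
\]
cosets. The left sides contain the same numbers. Under $gK\mapsto g\OO^4$, the cosets
in $KtK$ correspond to the $(q+1)(q^2+1)$ Lagrangian planes modulo $\pp$. Those in
$Kt'K$ correspond to the lattices
$\OO\varpi^{-1}z+\{z'\in\OO^4\mid\langle z,z'\rangle\in\pp\}$ with $z$ primitive, and
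there are $q$ of these for each of the $(q+1)(q^2+1)$ lines modulo $\pp$.

The eigenvalue of a double coset on $\xi$ is the sum, over its cosets, of the
normalized spherical vector of the principal series. On an element of the Borel
subgroup with diagonal $(\varpi^i,\varpi^j,\varpi^{k-i},\varpi^{k-j})$, that vector
has the value $(q^{-2}\alpha_1)^i(q^{-1}\alpha_2)^j(q^{3/2}\alpha_0)^k$. Summing in
the order displayed above gives
\begin{align*}
 q^3\,et\xi+q\,e\tau t^{-1}\xi+t^{-1}\xi
 &=q^{3/2}\alpha_0\bigl(\alpha_1\alpha_2+(\alpha_1+\alpha_2)+1\bigr)\xi,\\
 q^3\,e\tau\xi+(q^2\xi_0-\xi)+\tau t^{-2}\xi
 &=\bigl(q^2(\alpha_1+\alpha_2)+(q^2-1)+q^2(\alpha_1^{-1}+\alpha_2^{-1})\bigr)\xi.
\end{align*}
Divide by $q^{3/2}$ and by $q^2$, respectively.
\end{proof}

\begin{lem}\label{values}
One has $\ell(\xi_0)=\epsilon q^{-1}\ell(\xi)$ and $\ell(\xi_1)=\ell(\xi_2)=0$.
\end{lem}

\begin{proof}
The sum of $\psi(\tr(Ty)/\varpi)$ over the line spanned by $z\,{}^tz$ is $q$ if $z$ is
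isotropic, and is $0$ otherwise. Adding the $q+1$ lines counts $y=0$ an extra $q$
times. So the sum over $\rk y\le1$ is $q(1+\epsilon)-q=\epsilon q$, which gives the
first formula.

For $g=\diag(a,\mu\,{}^ta^{-1})$ put $T_g=\mu^{-1}\,{}^taTa$. For $y\in\Sym_2(\OO)$,
\[
 \ell(g\xi)=\ell(g\,n(y)\xi)=\psi(\tr T_gy)\,\ell(g\xi).
\]
Thus $\ell(g\xi)=0$ unless $T_g$ is integral. If $g=t^{-1}$, or $g=m(a)t^{-2}$ with
$a\in\mathcal D$, then $\ord\det T_g=-2$, so $T_g$ is not integral.
\end{proof}

\subsection{Proof of Proposition~\ref{local}}
Let $\tau_j$ be the sum of the $m(a)$ over the classes $a$ in \eqref{series} with
$\ord\det a=j$. A proper sublattice of $\OO^2$ lies in exactly one sublattice of index
$q$, unless it lies in $\varpi\OO^2$, in which case it lies in all $q+1$. Since
$m(\varpi1_2)$ acts as $t^2$, this gives Hecke's recursion
$\tau\tau_j=\tau_{j+1}+q\,t^2\tau_{j-1}$ for $j\geq1$. Equivalently,
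\[
 \sum_{j\ge0}\tau_j\,(qX)^j=(1-q\tau X+q^3t^2X^2)^{-1}.
\]
By \eqref{absorb} and $\ell\circ e=\ell$, the left side of \eqref{series} is therefore
\[
 \ell\bigl(D(X)^{-1}\xi\bigr),\qquad\text{where}\quad D(X)=1-AX+U^2X^2.
\]

Consider the cyclic module $W=\C[A,U]\,\xi_1$, which contains $\xi=U\xi_1$. On $W$,
\begin{equation}\label{relations}
 U^2+A+1=\beta U,\qquad A(U^2+1)=\gamma U^2.
\end{equation}
Since $A$ and $U$ commute, it suffices to check these on $\xi_1$. There, by
\eqref{Uxi}, the first is \eqref{H1} and the second is $U$ applied to \eqref{H2}.
Their difference is $1=U\bigl(\beta+(A-\gamma-1)U\bigr)$, so $U$ is invertible on $W$.
Put
\[
 D^*(X)=1-AU^{-2}X+U^{-2}X^2.
\]
In $D(X)D^*(X)$ the coefficients of $1$ and $X^4$ are $1$, and those of $X$ and $X^3$
are $-A(1+U^{-2})=-\gamma$. The value at $X=-1$ is $U^{-2}(U^2+A+1)^2=\beta^2$. By
\eqref{Q}, $D(X)D^*(X)=Q(X)$ on $W$. Hence
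\[
 Q(X)\,\ell\bigl(D(X)^{-1}\xi\bigr)=\ell\bigl(D^*(X)\xi\bigr).
\]

Finally, \eqref{relations} and \eqref{H2} give
\begin{align*}
 AU^{-2}\xi&=(\gamma-A)\xi=\xi_0+\xi_2-\xi,\\
 U^{-2}\xi&=\beta U^{-1}\xi-\xi-AU^{-2}\xi=\beta\xi_1-\xi_0-\xi_2.
\end{align*}
By Lemma~\ref{values},
\[
 \ell\bigl(D^*(X)\xi\bigr)
 =\bigl(1+(1-\epsilon q^{-1})X-\epsilon q^{-1}X^2\bigr)\,\ell(\xi)
 =(1+X)(1-\epsilon q^{-1}X)\,\ell(\xi).
\]
This proves \eqref{series}.\qed

\section{Ramified Integrals}\label{ramified}

For a finite set of places $S$ containing the archimedean ones, put
\[
 d_S(s)=\int\limits_{\GL_2(\A_S)}\phi^{T,\nu}(m(a))\,
 \chi_T(\det a)\,|\det a|^{s-1}\prod_{v\in S}\varphi_v(a_v)\,da.
\]

\begin{prop}\label{bad}
Suppose that $\phi^{T,\nu}(m(a_0))\neq0$ for some $a_0\in\GL_2(\A_S)$, and let
$s_0\in\C$. There are $K_{1,v}$-finite functions $\varphi_v$ for $v\in S$, supported
in $\GL_2(F_v)$ when $v$ is finite, such that $d_S(s)$ converges and is holomorphic in
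an open right half plane containing $s_0$, and $d_S(s_0)\ne0$.
\end{prop}

\begin{proof}
For finite $v\in S$ let $\varphi_v$ be the characteristic function of
$a_{0,v}\Gamma_v$. Here $\Gamma_v$ is an open subgroup of $\GL_2(\OO_v)$, so small
that $m(\Gamma_v)$ fixes $\phi$ and $\chi_{T,v}(\det\Gamma_v)=1$. Choose an integer
$r\ge0$ with $\re s_0>3-2r$. On $\Mat_2(\A_\infty)=\prod_{v\mid\infty}\Mat_2(F_v)$
take
\[
 \varphi_\infty(x)=p(x)\,|\det x|^{2r}\,e^{-\|x\|^2},
\]
where $\|x\|^2=\sum_v\|x_v\|^2$ and $p$ is a monomial in the real coordinates of the
$x_v$. This is a product of local functions. Each of them is $K_{1,v}$-finite, because
$|\det x_v|_v^2$ is a polynomial.

Let $a_{\mathrm f}$ be the finite part of $a_0$, and put
$\Phi(x)=\phi^{T,\nu}(m(xa_{\mathrm f}))\,\chi_T(\det x)$. This function on
$\GL_2(\A_\infty)$ is continuous, not identically zero, and bounded by
\eqref{bounded}. In terms of the additive Haar measure,
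\[
 d_S(s)=C\,|\det a_{\mathrm f}|^{s-1}\int\limits_{\Mat_2(\A_\infty)}
 p(x)\,\Phi(x)\,|\det x|^{s-3+2r}\,e^{-\|x\|^2}\,dx
\]
with $C\neq0$. The integral converges and is holomorphic for $\re s>3-2r$. The nonzero
function $\Phi(x)\,|\det x|^{s_0-3+2r}e^{-\|x\|^2}$ has Gaussian decay, so its Fourier
transform is entire and nonzero. Some Taylor coefficient of that transform at the
origin is therefore nonzero. This says that $d_S(s_0)\neq0$ for some monomial $p$.
\end{proof}

\section{Proof of Theorem 1}\label{final}

At an archimedean place $G(F_v)=Z(F_v)\,G_1(F_v)\,K_v$. So a point where
$\phi^{T,\nu}$ is nonzero can be written $z\,g_1g'$, with $z\in Z_\A$,
$g_1\in G_1(\A)$, and $g'_v\in K_v$ for all archimedean $v$. Then $\pi(g')\phi$ lies
in $V_\pi$, and its Bessel coefficient is nonzero at $g_1$. Thus the translate
mentioned in the theorem exists. Once $\phi^{T,\nu}$ is nonzero on $G_1(\A)$, it is
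nonzero on $G_1(\A_S)$ for all large $S$. It remains to prove the theorem in the
following form.

\begin{restatement}[with $S$ made explicit]
Let $S$ be any finite set of places such that every $v\notin S$ is good and
$\phi^{T,\nu}$ is not identically zero on $G_1(\A_S)$. For every $s_0\in\C$ there are
a standard section $f=\otimes_vf_v$ and a $K_1$-finite $\varphi=\otimes_v\varphi_v$,
both spherical outside $S$, such that
\[
 I^*(s)=d(s)\,L^S(s,\pi\otimes\chi_T),
\]
where $d(s)$ is meromorphic on $\C$, holomorphic at $s_0$, and $d(s_0)\neq0$.
\end{restatement}

\begin{proof}
By the Iwasawa decomposition, $\phi^{T,\nu}(m(a_0)k_0)\ne0$ for some
$a_0\in\GL_2(\A_S)$ and $k_0\in\prod_{v\in S}K_{1,v}$. Translating $f$, $\phi$ and
$\varphi$ simultaneously by $k_0^{\pm1}$ changes neither $I(s)$ nor the properties
required of $f$ and $\varphi$. So I may assume that $k_0=1$.

Choose $\varphi_v$ by Proposition~\ref{bad} for $v\in S$, and let
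$\varphi_v=\varphi_v^\circ$ for $v\notin S$. The set $S$ contains a finite place,
since it contains the places above $2$. Hence Proposition~\ref{unfold} supplies a
section $f$, spherical outside $S$, for which \eqref{GL2} holds.

Let $\re s$ be large, let $\Omega\supset S$ be a finite set of places, and let
$v\notin\Omega$. Since $K_v$ fixes $\phi$, one can write $\phi=\xi\otimes\phi'$ with
$\xi\in\pi_v$ spherical. For each $a'\in\GL_2(\A_\Omega)$, Proposition~\ref{local}
applies to the linear form
\[
 \ell(w)=(w\otimes\phi')^{T,\nu}(m(a')),\qquad w\in\pi_v.
\]
Put $X=\chi_{T,v}(\varpi_v)q_v^{-s}$ in \eqref{series}. The left side becomes the
inner integral over $\GL_2(F_v)$ in $d_{\Omega\cup\{v\}}(s)$. By \eqref{Lfactor}, the
right side becomes
$(1-q_v^{-2s})(1-q_v^{-s-1})\,L(s,\pi_v\otimes\chi_{T,v})\,\phi^{T,\nu}(m(a'))$.
Integrating over $a'$ gives
\[
 d_{\Omega\cup\{v\}}(s)
 =\frac{L(s,\pi_v\otimes\chi_{T,v})}{\zeta_v(s+1)\,\zeta_v(2s)}\;d_\Omega(s).
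\]
Now $d_\Omega(s)$ is the part of the absolutely convergent integral \eqref{GL2} over
$\GL_2(\A_\Omega)\times\prod_{v\notin\Omega}\GL_2(\OO_v)$, and these sets exhaust
$\GL_2(\A)$. In the limit,
\[
 I^*(s)=d_S(s)\,L^S(s,\pi\otimes\chi_T).
\]

By Proposition~\ref{bad}, $d=d_S$ is holomorphic in a right half plane containing
$s_0$, and $d(s_0)\neq0$. Since $I^*$ is meromorphic, the identity continues $L^S$
meromorphically to that half plane. The point $s_0$ is arbitrary and $S$ does not
depend on it, so $L^S$ is meromorphic on $\C$. Hence so is $d=I^*/L^S$, and the
identity holds on all of $\C$.
\end{proof}

\end{document}
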